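\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{openprob}{Open Problem}
\theoremstyle{definition}
\newtheorem{algdef}{Algorithm}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Welf}{\mathrm{Welfare}}
\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{Matching with Priced Pandora Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Pandora's Matching Problem, in which the weight of each edge is hidden in two costly boxes, one per endpoint.
Bowers and Waggoner gave a $1/4$-approximation that allows negative values and arbitrary correlation within an edge.
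We give a short, self-contained proof of their theorem, with the constant improved to $1/3$.
The algorithm is deterministic and makes two passes over the edges.
The first sets a price on each edge, and the second treats each available edge as a separate problem at that price.
One identity bounds both the algorithm and the optimum.
The proof needs no Weitzman indices, linear programs, contention resolution, or fixed points.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study how to choose a matching when learning the quality of a match is expensive.
A firm and a worker, for instance, must each spend effort to evaluate the other.
That effort is wasted if either of them ends up with someone else, so inspections must be coordinated across the market.
We show that one precomputed number per edge is enough coordination for a constant-factor approximation.

\paragraph{The model.}
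A Pandora box \citep{weitzman1979} holds a random value that can be seen for a fee.
In \emph{Pandora's Matching Problem}, due to \citet{bowers2024}, every edge of a graph carries two such boxes.
An algorithm opens boxes adaptively and may match an edge only after opening both of its boxes.
It earns the value of its matching less the fees it paid.

\paragraph{The difficulty.}
Opening the two boxes of an edge together can be arbitrarily wasteful, and the right box to open first depends on the rest of the graph \citep{bowers2024}.
Moreover, the optimal algorithm may leave an edge half inspected and return to it later.
The original analysis handles this by fixing an order of inspection within each edge and developing an index theory for nested boxes.

\subsection{Results}

We prove the following strengthening of the main theorem of \citet{bowers2024}, which has $1/4$ in place of $1/3$.

\begin{theorem*}[Main result]
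Pandora's Matching Problem has a deterministic $1/3$-approximation algorithm, on general graphs and with values of either sign.
The two boxes of an edge may be arbitrarily correlated.
For explicitly listed distributions, the algorithm runs in polynomial time.
\end{theorem*}

\paragraph{Prices in place of indices.}
We put the edges in any order.
The \emph{gain} of an edge is the most that can be earned from it alone if matching it incurs a price.
Its \emph{price} is the total gain of the later edges that it would block.
When our algorithm reaches an edge, either the edge is available and yields its gain, or it is blocked and its gain was included in the price of an earlier match.
So the algorithm collects each gain at least once.
No algorithm collects a gain more than three times: once on the edge itself and once through each endpoint.
The full proof consists of Lemma~\ref{lem:edge} and Theorem~\ref{thm:main}, and it relies on no outside result.

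\subsection{Related Work}\label{subsec:related}

\paragraph{Pandora's Box and matching.}
With one box per edge, index methods give a $1/2$-approximation \citep{kleinberg2016,singla2018}.
For two boxes, \citet{bowers2024} define nested indices, prove an amortization lemma, show that descending procedures are non-exposed, identify their output with a greedy matching, and split the optimum between two opposite orientations.
We need none of these steps.

Later work allows each alternative to be a finite decision process, which covers our problem when supports are finite.
\citet{bowers2025} turn any ex-ante prophet inequality into an approximation algorithm, not necessarily an efficient one.
\citet{chawla2025} obtain an efficient $0.474$-approximation for matching constraints, a better constant than ours.
The shortest proof of the theorem that we can assemble from this line of work has three steps: relax the problem to a linear program over randomized single-edge policies, solve it, and round the solution with a contention resolution scheme such as that of \citet{ezra2020}.
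From that route we keep only the observation behind the first step, that any algorithm induces a policy on each edge \citep{bowers2025}.
There is then nothing to solve or round, and the algorithm needs no randomness.
The problem of one alternative facing a price also appears in \citet{bowers2025}, and in an outside-option form it goes back to \citet{whittle1980}.

\paragraph{Opportunity-cost prices.}
The form of our price recursion is known.
With deterministic values and free inspection, it is the opportunity-cost algorithm of \citet{akcoglu2000}.
That is a case of the local-ratio method \citep{baryehuda1985}, which \citet{paz2017} apply to streaming matching.
The closest stochastic precedent is \citet{ma2020}, who use essentially this recursion to get a $1/(1+L)$ guarantee in network revenue management with $L$ resources per product.
There, requests are revealed for free and in a fixed order.
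Splitting welfare into payments and surplus is standard for posted prices \citep{feldman2015}, and related guarantees follow from prices defined by a fixed point \citep{gravin2019,correa2022,macrury2026}.

Our contribution is to feed the single-edge inspection problem into this recursion, and to observe that one identity then also bounds algorithms that interleave their inspections arbitrarily.

\section{Preliminaries}\label{sec:prelims}

We first state the problem and then solve it for a single edge with a price.

\subsection{Model \& Notation}

We work throughout in the most general setting of \citet{bowers2024}, the \emph{correlated-within-edges model}.
The input is a graph $G=(V,E)$, not necessarily bipartite, with the following data for each edge $e=\{i,j\}$.
\begin{itemize}
\item Two boxes $(i,j)$ and $(j,i)$. Opening $(i,j)$ costs $c_{ij}\ge 0$ and reveals a signal $s_{ij}$, and likewise for $(j,i)$.
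\item A joint distribution $D_e$ of $(s_{ij},s_{ji})$. The pairs of different edges are independent.
\item A real value $v_e$, which is a known measurable function of $(s_{ij},s_{ji})$.
\end{itemize}
The basic version of the problem has real signals and $v_e=s_{ij}+s_{ji}$.
We write $x^+=\max\{x,0\}$ and assume $\E[v_e^+]<\infty$.\footnote{Otherwise, inspecting $e$ alone and matching it when $v_e>0$ already has infinite welfare. Under the assumption, every quantity we average is bounded above by an integrable variable, so expectations may be split and conditioned freely.}

An algorithm, possibly randomized, opens boxes adaptively and outputs a matching of edges whose boxes are both open.
Let $\I_{ij}$ indicate that it opens $(i,j)$, and let $\A_e$ indicate that it matches $e$.
The contribution of $e$ and the welfare of the algorithm are
\[
W_e=\A_e v_e-\I_{ij}c_{ij}-\I_{ji}c_{ji},
\qquad
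\Welf=\sum_{e\in E}\E[W_e].
\]
An \emph{$\alpha$-approximation} has, on every instance, at least $\alpha$ times the welfare of every algorithm.

\subsection{Pandora's Toolbox for One Edge}

An \emph{edge policy} for $e$ is a deterministic algorithm for the instance consisting of $e$ alone.

\begin{definition}[Surplus]
The \emph{surplus} of an algorithm on edge $e$ at price $t\ge0$ is $\E[W_e-t\A_e]$.
We write $u_e(t)$ for the largest surplus of an edge policy.
\end{definition}

Backward induction gives an optimal policy.
Suppose that $(i,j)$ is opened first.
Once both boxes are open, it is best to match exactly when $v_e>t$, which earns $(v_e-t)^+$.
It is therefore best to open the second box exactly when $\E[(v_e-t)^+\mid s_{ij}]>c_{ji}$.
The resulting surplus is
\begin{equation}\label{eq:u}
u_{ij}(t)=\E\Big[\big(\E[(v_e-t)^+\mid s_{ij}]-c_{ji}\big)^+\Big]-c_{ij}.
\end{equation}
A policy can also start with $(j,i)$ or do nothing, so
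\[
u_e(t)=\max\{0,\;u_{ij}(t),\;u_{ji}(t)\}\ge0 .
\]
Let $\pi_e(t)$ be the policy just described that attains this maximum, with ties among the three options broken in any fixed way.

Access to the rest of the graph cannot increase the surplus on $e$.

\begin{lemma}\label{lem:edge}
Every algorithm on $G$ satisfies $\E[W_e-t\A_e]\le u_e(t)$ for each edge $e$ and each fixed $t\ge 0$.
\end{lemma}

\begin{proof}
Condition on the algorithm's coins and on the signals of all other edges.
By independence, the signals of $e$ still have distribution $D_e$.
Each decision of the algorithm is now a function of those signals of $e$ that it has already seen, so its actions on $e$ form an edge policy.
Its conditional surplus is thus at most $u_e(t)$, and averaging gives the claim.
\end{proof}

\section{Approximation for Pandora's Matching Problem}\label{sec:matching}

We now choose the prices and prove the main result.

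\subsection{Matching with Priced Edges}

Fix any order of the edges.
Write $e\to f$ if $e$ comes strictly before $f$ and the two share a vertex.

\begin{algdef}[Priced Matching]\label{alg:priced}
Make two passes over the edges.
\begin{itemize}
\item From last to first, without opening any box, compute the \emph{price} and \emph{gain} of each edge $e$:
\[
t_e=\sum_{f:\,e\to f}g_f,
\qquad
g_e=u_e(t_e).
\]
\item From first to last, run $\pi_e(t_e)$ on $e$ if both of its endpoints are still unmatched. Otherwise skip $e$.
\end{itemize}
\end{algdef}

The prices and gains are nonnegative constants determined by the instance.
Prices only guide decisions and are never actually paid.
The first pass evaluates \eqref{eq:u} twice per edge, and Appendix~\ref{app:details} records the running time.

\subsection{Main Positive Result}

\begin{theorem}\label{thm:main}
Let \Alg{} be Algorithm~\ref{alg:priced} and let \Opt{} be any algorithm. Then
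\[
\Welf(\Alg)\;\ge\;\sum_{f\in E}g_f\;\ge\;\tfrac13\,\Welf(\Opt).
\]
\end{theorem}

\begin{proof}
For any algorithm, let $N_f=\sum_{e:\,e\to f}\A_e$ count the edges of its matching that precede $f$ in our order and touch $f$.
Exchanging sums gives $\sum_e t_e\A_e=\sum_f g_fN_f$.
Subtracting and adding this quantity, we get
\begin{equation}\label{eq:identity}
\Welf=\sum_{f\in E}\Big(\E[W_f-t_f\A_f]+g_f\E[N_f]\Big).
\end{equation}

For \Opt{}, the first term is at most $g_f$ by Lemma~\ref{lem:edge}.
Also $N_f\le2$, since a matching has at most one edge at each endpoint of $f$.
So each summand is at most $3g_f$.

For \Alg{}, the policy $\pi_f(t_f)$ is run if $N_f=0$, and otherwise $f$ is untouched.
The event $N_f=0$ depends only on the signals of earlier edges, so it is independent of the signals of $f$.
Hence the first term equals $g_f\Pr[N_f=0]$.
Since $\E[N_f]\ge\Pr[N_f\ge1]$, each summand is at least $g_f$.
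\end{proof}

\paragraph{Remark.}
Like the algorithms of \citet{bowers2024}, ours is a \emph{fixed-orientation} algorithm: it decides which box of each edge comes first before any inspection.
Their ``no dessert'' theorem rules out making this decision deterministically from the edge's own parameters.
Our decision also uses $t_e$, so one number from the rest of the graph suffices to escape that impossibility.

\subsection{Random Orientations}

\citet{bowers2024} reach $1/4$ even when fair coins decide the order of inspection within each edge.
Identity~\eqref{eq:identity} recovers this too, with prices in place of their descending procedure.
This variant is not needed for the main result.

\begin{proposition}
There is a $1/4$-approximation that orients every edge independently and uniformly at random.
\end{proposition}

\begin{proof}
In the first pass of Algorithm~\ref{alg:priced}, set $g_e=\frac12\big(u_{ij}(t_e)^++u_{ji}(t_e)^+\big)$ instead.
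In the second pass, on an available edge, run the best policy at price $t_e$ that respects the edge's random orientation, which may be to do nothing.
Averaged over that orientation, its surplus is $g_e$, so the welfare is at least $\sum_f g_f$ as before.
Since $u_f(t_f)\le 2g_f$, each summand of \eqref{eq:identity} for \Opt{} is at most $2g_f+2g_f$.
\end{proof}

\section{Discussion}

\paragraph{Summary.}
A constant-factor approximation for Pandora's Matching Problem requires only the solution of one priced problem per edge.
The edges can be handled in any order known in advance, and none is ever revisited.
Negative values and correlation within an edge affect the number $u_e(t)$ but play no further part in the proof.

\subsection{Future Directions}

The factor $1/3$ is tight for Algorithm~\ref{alg:priced} under a worst-case order (Appendix~\ref{app:details}), but the algorithm is free to choose its order.

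\begin{openprob}
Can one efficiently order the edges so that Algorithm~\ref{alg:priced} beats $1/3$ by a constant? Can it match the $0.474$ of \citet{chawla2025}?
\end{openprob}

\paragraph{Extensions.}
The two-box structure was used only to compute $\pi_e(t)$.
Theorem~\ref{thm:main} therefore holds when each edge carries any finite inspection process, independent across edges, including one in which inspection is optional.
For hyperedges of size at most $k$ we have $N_f\le k$, and the same proof gives $1/(k+1)$.

\appendix

\section{Omitted Details from Section~\ref{sec:matching}}\label{app:details}

\paragraph{Running time.}
Suppose that $D_e$ and $v_e$ are given as a table with $k_e$ entries, indexed by the two signals.
Evaluating \eqref{eq:u} row by row or column by column takes $O(k_e)$ arithmetic operations.
During the first pass, store at each vertex the total gain of its edges processed so far, so that $t_e$ is the sum of two stored numbers.
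The algorithm then uses $O(|V|+\sum_e k_e)$ operations in all.

For rational inputs, the numbers also have polynomial length.
Let $d_e$ be the product of the denominators in the description of $e$.
We have $g_e=\E[W_e]-t_e\E[\A_e]$ under $\pi_e(t_e)$, and both expectations are integer multiples of $1/d_e$.
By backward induction, the denominator of $g_e$ divides the product of $d_f$ over $e$ and all later edges $f$.
Finally, $0\le g_e\le\E[v_e^+]$.

\paragraph{Tightness.}
Take a path with three edges and zero costs, with the middle edge ordered last.
The outer edges have value $1$.
The middle edge has value $1/\epsilon$ with probability $\epsilon$ and value $0$ otherwise.
Its gain is $1$, so both outer edges have price $1$ and are never matched, and $\Welf(\Alg)=1$.
Taking the middle edge when its value is positive, and both outer edges otherwise, has welfare $3-2\epsilon$.

\end{document}
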